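\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tX}{\widetilde{X}}

\begin{document}

\title[Symmetric monoidal structures over Noetherian rings]{Closed symmetric monoidal structures on modules over a commutative Noetherian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hovey described the additive closed symmetric monoidal structures on $R$-modules in terms of a $2$-fold bimodule $\Lambda$ and coherence data. We determine $\Lambda$ for large classes of commutative Noetherian rings. The endomorphism ring $S$ of the unit is a retract of $R$. If $R$ is local, or $R$ is a domain and $S$ is a field, or $R$ is flat and finitely generated over $S$ with integral fibers, then $R$ is a cocommutative bialgebra over $S$ and the product is $\otimes_S$ twisted by a line bundle. It follows that the structure is unique for every Noetherian local domain, and for every Dedekind domain other than the coordinate ring of an algebraic group. Some hypothesis on the fibers is necessary: over any field $k$, the ring $k[x]$ has exactly three structures, while $k[x,y]$ has a proper class.
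\end{abstract}

\maketitle

\section*{Introduction}

The modules over a commutative ring $R$ can carry more than one tensor product. Besides $\otimes_R$, there is $\otimes_S$ whenever $R$ is a cocommutative bialgebra over a subring $S$. Geometrically, this is convolution on the commutative monoid scheme $\Spec R$. Are there any others? For which rings is $\otimes_R$ the only one?

Hovey~\cite{hovey} deduced from Watts' theorem that an additive closed symmetric monoidal structure $\wedge$ on $R$-modules amounts to a module $\Lambda=R\wedge R$ with three commuting actions of $R$, a unit $K$, and isomorphisms satisfying coherence conditions. This translates the problem, but leaves open which $\Lambda$ occur. He settled this for $\Z/n$, the case of $\Z$ being due to Foltz, Lair and Kelly~\cite{flk}, and for simple Artinian rings. He also studied the $k$-linear structures for $k[\Z/2]$, and stated uniqueness for principal ideal domains that contain no field. We know of no later work that determines $\Lambda$ for a wider class of rings. The difficulty is that $\Lambda$ is not assumed to be flat or finitely generated, and modules are not assumed to have duals.

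We solve the coherence conditions for $\Lambda$ over large classes of commutative Noetherian rings. The ring $S=\End_R(K)$ is a retract of $R$, so the unit gives a section of $\Spec R\to\Spec S$. We show, with no further hypothesis, that $\Lambda$ is a line bundle near this section. Our main result, Theorem~\ref{thm-main}, says that $\Lambda$ is a line bundle on all of $\Spec R\otimes_SR$ in three cases: when $R$ is local, when $R$ is a domain and $S$ is a field, and when $R$ is flat and finitely generated over $S$ with integral fibers. In these cases $R$ is a bialgebra and $\wedge$ is a twisted convolution product.

The theorem applies to every structure over a Noetherian local ring or a one-dimensional Noetherian domain. We deduce that local domains, and local rings of residue characteristic zero, have exactly one structure. A Dedekind domain has more than one if and only if it is the coordinate ring of a form of $\mathbb G_a$ or $\mathbb G_m$. We list all structures for $k[t]$, $k[t^{\pm1}]$ and $\Z[t]$. On a normal affine variety over an algebraically closed field, the linear structures with simple unit correspond exactly to commutative monoid laws.

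One might hope that every structure over a Noetherian domain is a twisted convolution product. We show that this is false: $k[x,y]$ has a proper class of structures. We also show that the theorem fails if the fibers are only connected and reduced, if flatness is dropped, or if $R$ is not Noetherian. We do not know whether finite generation is needed in the third case, and we have only a necessary condition for nonuniqueness over general domains of higher dimension.

Some of the ideas have precedents. Lemma~\ref{lem-infinitesimal} is in the spirit of the principle that an extension of rigid objects is rigid; see \cite[Appendix~C]{cs}. Proposition~\ref{prop-near} adapts the classical proof that a surjective pairing in a Morita context is bijective. The counterexamples use commutative $2$-Segal objects~\cite{dk,cms} and the operad of open simplices, which underlies a solution of the pentagon equation in~\cite{ks}.

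From now on $R$ is a nonzero commutative ring, and $k$ is a field. A \textbf{structure} on $R$ is an additive closed symmetric monoidal structure on the category of $R$-modules. Structures are counted up to additive symmetric monoidal equivalence, and $\otimes_R$ is called \textbf{standard}. An unadorned $\otimes$ is taken over $S$.

\section{Points and base change}\label{sec-points}

In this section we normalize the unit and fix notation. Let $\wedge$ be a structure with unit $K$. By \cite[Theorem~2.1]{hovey}, the module $\Lambda=R\wedge R$ has three commuting actions of $R$, and $M\wedge N$ is obtained by tensoring two of them with $M$ and $N$. We call these two the first and second \textbf{inputs}, and the third the \textbf{output}.

\begin{lemma}\label{lem-unit}
Let $S=\End_R(K)$, let $\epsilon\colon R\to S$ be the action of $R$ on $K$, and let $I=\ker\epsilon$. Then $\epsilon$ is split by a ring homomorphism $S\to R$ for which $\wedge$ is $S$-bilinear, and $K$ is an invertible $S$-module.
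\end{lemma}

\begin{proof}
An element $f\in S$ acts naturally on $M\cong K\wedge M$, so it acts as multiplication by an element of $R$. This defines $S\to R$, and taking $M=K$ shows that it splits $\epsilon$. Bilinearity follows from associativity and symmetry. Reducing the isomorphism $K\wedge R\cong R$ modulo $I$ gives $(S\wedge S)\otimes K\cong S$, where $S=R/I$. So $K$ is invertible.
\end{proof}

We transport $\wedge$ along the autoequivalence $K^{-1}\otimes-$, which replaces $\Lambda$ by $K\otimes\Lambda$. We may therefore assume that $K=S=R/I$. If $I=0$, the structure is standard by \cite[Proposition~3.1]{hovey}. Note that the same transport makes any invertible $S$-module the unit. So the unit need not be cyclic, contrary to a suspicion expressed in \cite[Section~4]{hovey}.

Put $B=R\otimes R$, with ideals $I_1=I\otimes R$, $I_2=R\otimes I$ and $\fm=I_1+I_2$. The inputs make $\Lambda$ a $B$-module, and
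\[
M\wedge N=\Lambda\otimes_B(M\otimes N),\qquad \Lambda/I_1\Lambda\cong R\cong\Lambda/I_2\Lambda .
\]
In each of the last two isomorphisms, the output and the remaining input act by multiplication.

We call $\wedge$ a \textbf{twisted convolution product} if $\Lambda$ is an invertible $B$-module. The output then acts through an $S$-algebra map $\Delta\colon R\to B$. The unit, associativity and symmetry isomorphisms are isomorphisms of invertible modules that respect the output, so $(R,\Delta,\epsilon)$ is a cocommutative bialgebra over $S$. Thus $M\wedge N$ is the usual tensor product of modules over this bialgebra, twisted by the line bundle $\Lambda$. Conversely, every cocommutative bialgebra gives a structure with $\Lambda=B$, which we call \textbf{untwisted}.

Let $T$ be a commutative $S$-algebra. Tensoring $\Lambda$ and the coherence isomorphisms with $T$ gives a $T$-linear structure on $R_T=T\otimes R$, which we also denote by $\wedge$. Write $X=\Spec R$. A \textbf{point} $x\in X(T)$ is an $S$-algebra map $R\to T$. It makes $T$ into an $R_T$-module $[x]$. The point given by $\epsilon$ is denoted $e$, so that $[e]$ is the unit. We have $[x]\wedge[y]=\Lambda\otimes_BT$, where $B$ maps to $T$ by $(x,y)$.

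\begin{lemma}\label{lem-invertible}
Suppose $[x]$ is invertible under $\wedge$, and form $\Lambda_x=T\otimes_R\Lambda$ using $x$ and the first input. Then the second input makes $\Lambda_x$ an invertible $R_T$-module, and the output acts through a $T$-algebra automorphism of $R_T$.
\end{lemma}

\begin{proof}
The $T$-linear autoequivalence $[x]\wedge-$ is given by the bimodule $\Lambda_x$. By Morita theory, $\Lambda_x$ is a progenerator for the second input, and the output identifies $R_T$ with its endomorphism ring. This ring is commutative, so the rank is one.
\end{proof}

\section{The classification theorem}\label{sec-main}

This section is devoted to the following result. The \textbf{fibers} of $R$ are the rings $R\otimes\kappa(\fp)$, where $\kappa(\fp)$ is the residue field at a prime $\fp$ of $S$.

\begin{theorem}\label{thm-main}
Let $\wedge$ be a structure on a commutative Noetherian ring $R$, with $S$ and $I$ as in Lemma~\ref{lem-unit}. Then $\wedge$ is a twisted convolution product in each of the following cases.
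\begin{enumerate}
\item $I$ lies in the Jacobson radical of $R$. In this case $R$ is a Hopf algebra over $S$.
\item $S$ is a field and $R$ is a domain. In this case $R$ is finitely generated over $S$.
\item $R$ is a flat, finitely generated $S$-algebra, and its fibers are domains.
\end{enumerate}
\end{theorem}

We assume that $R$ is Noetherian throughout the section. The proof works outward from the unit, beginning with its infinitesimal neighborhoods. Let $x_n\in X(R/I^n)$ be the projection.

\begin{lemma}\label{lem-infinitesimal}
For every $n\geq1$ the following hold.
\begin{enumerate}
\item[(a)] $\Lambda/\fm^n\Lambda$ is free of rank one over $B/\fm^n$.
\item[(b)] There is a unique $y_n\in X(R/I^n)$ such that $y_n(I)\subseteq I/I^n$ and $[x_n]\wedge[y_n]\cong[e]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda/\fm\Lambda\cong S$. This is (a) for $n=1$, and it shows that each $\Lambda/\fm^n\Lambda$ is a cyclic $B$-module.

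Assume (a) for $n$. The output acts through an $S$-algebra map $\Delta_n\colon R\to B/\fm^n$. Reducing modulo $I_1$ and modulo $I_2$ shows that
\[
\Delta_n(r)\equiv r\otimes1+1\otimes r \pmod{I_1I_2}\qquad(r\in I).
\]
Hence $\theta(a\otimes b)=(a\otimes1)\Delta_n(b)$ defines an endomorphism $\theta$ of the augmented algebra $B/\fm^n$. It is surjective on $\fm/\fm^2$, and therefore surjective. Since $B/\fm^n$ is a finitely generated $S$-module, $\theta$ is bijective.

For a point $y$ with $y(I)\subseteq I/I^n$, the map $(x_n,y)$ factors through $B/\fm^n$. So $[x_n]\wedge[y]$ is the module of the point $(x_n,y)\circ\Delta_n$. It is isomorphic to $[e]$ exactly when $(x_n,y)\circ\theta=(x_n,e)$. As $\theta$ fixes $R\otimes1$ and preserves $\fm$, this equation has a unique solution $y$. This proves (b) for $n$.

Now assume (b) for $n$. By Lemma~\ref{lem-invertible}, $\Lambda/I_1^n\Lambda$ is invertible over $B/I_1^n$. So the annihilator of $\Lambda/\fm^{n+1}\Lambda$ is contained in
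\[
I_1^n+\fm^{n+1}=I^n\otimes1+\fm^{n+1}.
\]
If $r\otimes1$ lies in this annihilator, then $r$ kills $\Lambda/(I_2+\fm^{n+1})\Lambda\cong R/I^{n+1}$, so $r\in I^{n+1}$. Thus the annihilator is $\fm^{n+1}$, which proves (a) for $n+1$.
\end{proof}

Let $\Sigma=1+I$ and $R'=\Sigma^{-1}R$. We write $B_1=R'\otimes R$, $B_2=R\otimes R'$ and $B_{12}=R'\otimes R'$. The corresponding localizations of $\Lambda$ are $\Lambda_1$, $\Lambda_2$ and $\Lambda_{12}$. The next result needs none of the hypotheses (1)--(3).

\begin{proposition}\label{prop-near}
The $B_1$-module $\Lambda_1$ is invertible, and the output acts on it through an $R'$-algebra automorphism of $B_1$. The symmetric statement holds for $\Lambda_2$.
\end{proposition}

\begin{proof}
Let $T$ be the $I$-adic completion of $R$. It is faithfully flat over $R'$. By descent and Lemma~\ref{lem-invertible}, it suffices to show that $[x]$ is invertible, where $x\colon R\to T$ is the canonical map.

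By uniqueness, the points $y_n$ are compatible and define $y\in X(T)$. Put $Q=[x]\wedge[y]$. Then $Q\otimes_TT/I^nT=[x_n]\wedge[y_n]$ is freely generated by the image of a fixed element of $\Lambda$ lifting $1\in\Lambda/\fm\Lambda$. Passing to the limit gives a surjection of $R_T$-modules $v\colon Q\to[e]$.

Applying $v$ to the first two or the last two factors gives two surjections
\[
[x]\wedge[y]\wedge[x]\longrightarrow[x]=T .
\]
Modulo $I^nT$ the source is free of rank one, so both maps become isomorphisms. Since $T$ is complete, the two maps differ by a unit of $T$. The same holds for the two maps $[y]\wedge[x]\wedge[y]\to[y]$. Apply these two facts to $[x]\wedge[y]\wedge[x]\wedge[y]$. We find that $v\wedge1$ and $1\wedge v$, as maps $Q\wedge Q\to Q$, differ by a unit.

Let $Q_0=\ker v$, and compose these maps with $Q_0\wedge Q\to Q\wedge Q$. The first composite is zero. The second is the surjection $Q_0\wedge Q\to Q_0\wedge[e]=Q_0$ followed by the inclusion of $Q_0$ in $Q$. Hence $Q_0=0$, and $[x]$ is invertible.
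\end{proof}

If $I$ lies in the Jacobson radical, then $R'=R$. So $\Lambda$ is invertible and $a\otimes b\mapsto(a\otimes1)\Delta(b)$ is bijective, which says that $R$ is a Hopf algebra. This proves Theorem~\ref{thm-main}(1).

For the rest of the section we assume the following condition, which holds in cases (2) and (3):
\begin{itemize}
\item[$(*)$] $R$ is flat over $S$, and in each fiber the elements of augmentation $1$ are nonzerodivisors.
\end{itemize}
It implies that $M\otimes R$ has no $\Sigma$-torsion for any $S$-module $M$. Indeed, flatness reduces this to the case $M=S/\fp$, and then $M\otimes R$ embeds in a fiber. Taking $M=R$, $M=R'$ and $M=R'/R$, we see that $B_1$ and $B_2$ are subrings of $B_{12}$ containing $B$, and that $B_1/B\to B_{12}/B_2$ is injective. Thus
\begin{equation}\label{eq-intersect}
B_1\cap B_2=B .
\end{equation}

By Proposition~\ref{prop-near}, both $\Lambda_1$ and $\Lambda_2$ embed in $\Lambda_{12}$. So the $\Sigma$-torsion submodule $N$ of $\Lambda$ is the same for the two inputs. Put $\Lambda'=\Lambda/N\subseteq\Lambda_1\cap\Lambda_2$.

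\begin{lemma}\label{lem-bialgebra}
The output acts on $\Lambda'$ through a map $\Delta\colon R\to B$ that makes $R$ a cocommutative bialgebra. Moreover, $\Lambda'$ embeds in a finitely generated free $B$-module.
\end{lemma}

\begin{proof}
An element $r\in R$ acts on $\Lambda_1$ by an element of $B_1$, and on $\Lambda_2$ by an element of $B_2$. These agree in $B_{12}$, so \eqref{eq-intersect} gives $\Delta(r)\in B$. The unit and symmetry isomorphisms show that $\Delta$ is counital and cocommutative. The module $R'\wedge R'\wedge R'$ is invertible over $R'^{\otimes3}$. The two bracketings show that the output acts on it through $(\Delta\otimes1)\Delta$ and also through $(1\otimes\Delta)\Delta$. Since $R^{\otimes3}\subseteq R'^{\otimes3}$, these maps are equal.

Choose generators $\phi_1,\dots,\phi_n$ of $\Hom_{B_1}(\Lambda_1,B_1)$, and extend them to $\Lambda_{12}$. Since $\Lambda_2$ is finitely generated over $B_2$, we can multiply them by an element of $\Sigma\otimes1$ so that they also carry $\Lambda_2$ into $B_2$. By \eqref{eq-intersect}, they then embed $\Lambda'$ in $B^n$.
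\end{proof}

Next we use the symmetry to eliminate $N$.

\begin{lemma}\label{lem-torsion}
If $\Lambda'$ is invertible over $B$, then $N=0$.
\end{lemma}

\begin{proof}
Let $Z=R\wedge R\wedge R$, a module over $R^{\otimes3}$ through its three inputs. Let $D_1$ and $D_2$ be its $\Sigma$-torsion submodules for the first and second inputs. The symmetry $\tau$ of the first two factors interchanges $D_1$ and $D_2$.

First use the bracketing $R\wedge(R\wedge R)$. For an $R$-module $C$, write $\Lambda'\circ C$ for the tensor product with $C$ along the second input. This functor is exact, since $\Lambda'$ is projective over $B$ and $R$ is flat over $S$. Also, $\Lambda'\circ C$ is a summand of a sum of copies of $R\otimes C$, so it has no $\Sigma$-torsion for the first input. Hence $Z/D_1=\Lambda'\circ\Lambda$, and we have an exact sequence
\[
0\to\Lambda'\circ N\to Z/D_1\to W\to0,\qquad W=\Lambda'\circ\Lambda' .
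\]
The module $W$ is invertible over $R^{\otimes3}$, so $D_2$ maps to zero in $W$. On the other hand, the image of $R\wedge N$ in $Z$ lies in $D_2$ and maps onto $\Lambda'\circ N$. Therefore $(D_1+D_2)/D_1=\Lambda'\circ N$.

Put $Y=Z/(D_1\cap D_2)$ and $Y_i=D_i/(D_1\cap D_2)$. We obtain an exact sequence
\[
0\to Y_1\oplus Y_2\to Y\to W\to0,\qquad Y_2\cong\Lambda'\circ N,
\]
which splits over $R^{\otimes3}$. Let a bar denote restriction to the diagonal in the first two inputs, that is, base change along the multiplication $B\to R$. Then $\overline Y_1\oplus\overline Y_2$ embeds in $\overline Y$, and $\tau$ interchanges the two summands.

Now use the bracketing $(R\wedge R)\wedge R$. The image of $N\wedge R$ lies in $D_1\cap D_2$, so $Y$ is a quotient of $\Lambda'\wedge R$. On this module $\tau$ is induced by the symmetry of $\Lambda'$. That symmetry induces an $R$-linear automorphism of the invertible $R$-module $\overline{\Lambda'}$, which must be multiplication by a unit. So $\tau$ acts on $\overline Y$ as a scalar, and preserves each $\overline Y_i$. It follows that $\overline Y_2=0$.

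Finally, $\overline Y_2\cong\Lambda'\otimes_BN$, where $B$ acts on $N$ through the first input and the output. Since $\Lambda'$ is invertible, $N=0$.
\end{proof}

It remains to show that $\Lambda'$ is invertible. We do this first over a field, where we need two finiteness theorems. Molnar~\cite{molnar} proved that a commutative Noetherian Hopf algebra over a field is finitely generated. Goto and Yamagishi~\cite{gy} proved that if a commutative Noetherian ring $A$ is graded by a finitely generated abelian group, then $A_0$ is Noetherian and $A$ is a finitely generated $A_0$-algebra.

\begin{lemma}\label{lem-fg}
If $S=k$ is a field, then $R$ is a finitely generated $k$-algebra, and the unit group $G$ of the monoid $X$ is open and dense.
\end{lemma}

\begin{proof}
The Hopf algebra $\cO(G)$ is obtained from $R$ by inverting the determinants of the finite-dimensional comodules. These are grouplike, so they lie in $\Sigma$ and $R\subseteq\cO(G)$. By Molnar's theorem $\cO(G)$ is finitely generated, so $G$ is open and dense.

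To prove that $R$ is finitely generated, we may make a finite extension of $k$. We can then assume that $G=D\times U$, with $D$ diagonalizable and $U$ unipotent \cite[Section~9.5]{waterhouse}. The subring $R$ is stable under translation, so it is graded by the character group of $D$, with $R_0=R\cap\cO(U)$. By the theorem of Goto and Yamagishi, $R$ is finitely generated over the Noetherian ring $R_0$. As a sub-bialgebra of $\cO(U)$, the ring $R_0$ has coradical $k$, so it is a Hopf algebra. It is finitely generated by Molnar's theorem.
\end{proof}

\begin{proposition}\label{prop-field}
If $S=k$ is a field, then $\Lambda$ is invertible over $B$. If in addition $k$ is algebraically closed and $R$ is a normal domain, then $\Lambda$ is free.
\end{proposition}

\begin{proof}
By Krull's theorem, $(*)$ says here that $\bigcap I^n=0$, which is preserved by field extensions. By Lemma~\ref{lem-fg} and descent, we may therefore assume that $k$ is algebraically closed. Every irreducible component of $X$ contains $e$, where $G_0=G_{\mathrm{red}}$ is smooth, so $X$ is irreducible. Thus $G_0$ is a smooth connected commutative affine group, and as a variety it is an open subset of an affine space. The normalization $\tX=\Spec\widetilde R$ of $X_{\mathrm{red}}$ is a commutative monoid containing $G_0$ as an open subgroup.

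By Lemma~\ref{lem-bialgebra}, $\Lambda'$ is finitely generated. By Proposition~\ref{prop-near}, it is invertible on $(V\times X)\cup(X\times V)$ for some open neighborhood $V\subseteq G$ of $e$. It is trivial on $\{e\}\times X$ and on $X\times\{e\}$. Let $\mathcal F$ be its pullback to $\tX\times\tX$, modulo torsion.

The variety $G_0\times G_0$ has trivial class group. So the double dual of $\mathcal F$ is the sheaf of a divisor $E\times\tX+\tX\times E'$, with $E$ and $E'$ supported outside $G_0$. Restricting to $\tX\times\{e\}$ and $\{e\}\times\tX$ shows that $E$ and $E'$ are principal. Hence $\mathcal F$ is isomorphic to an ideal $\fa\subseteq\widetilde R\otimes\widetilde R$ whose zero locus lies in $(\tX\setminus V)\times(\tX\setminus V)$. We claim that $\fa$ is the unit ideal.

We indicate pullbacks of ideals by writing in the variables. Pull $R\wedge R\wedge R$ back to $\tX^3$ and divide by the torsion. One bracketing gives $\fa(x,y)\fa(xy,z)$ and the other gives $\fa(y,z)\fa(x,yz)$. These ideals are isomorphic, and their zero loci have codimension at least two. By normality they are equal:
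\begin{equation}\label{eq-cocycle}
\fa(x,y)\,\fa(xy,z)=\fa(y,z)\,\fa(x,yz).
\end{equation}
Substitute a closed point of $V$ for $x$, or for $z$. Since $V$ generates $G_0$, we find that $\fa$ is stable under $G_0$ in each variable.

Choose a closed orbit $G_0w\subseteq\tX$, and put $\fb(x)=\fa(x,w)$. This is a nonzero $G_0$-stable ideal of $\widetilde R$. The orbit map $G_0\to G_0w$ is faithfully flat, so the restriction of $\fa$ to $\tX\times G_0w$ is the pullback of $\fb$. Since $G_0$ is dense, $y\mapsto yw$ maps all of $\tX$ into $G_0w$. Thus $\fa(x,yw)=\fb(x)$, and setting $z=w$ in \eqref{eq-cocycle} gives
\[
\fa(x,y)\,\fb(xy)=\fb(x)\,\fb(y).
\]
Stability of $\fb$ and density of $G_0$ also show that the coproduct carries $\fb$ into
\[
(\widetilde R\otimes\fb)\cap(\fb\otimes\widetilde R)=\fb\otimes\fb .
\]
That is, $\fb(xy)\subseteq\fb(x)\fb(y)$. Hence the nonzero ideal $\fb(x)\fb(y)$ of the Noetherian domain $\widetilde R\otimes\widetilde R$ equals its product with $\fa$. Nakayama's lemma proves the claim.

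Now let $q$ be a closed point of $X\times X$. The image of $\Lambda'$ generates $\mathcal F\cong\cO$, and $k$ is infinite. So there is a $\lambda\in\Lambda'$ whose image is nonzero at each of the finitely many points above $q$. The map $\tX\times\tX\to X\times X$ is finite and surjective. We can therefore choose $h\in B$ with $h(q)\neq0$ so that the image of $\lambda$ has no zeros above $\Spec B[1/h]$. Then $\lambda$ generates $\Lambda'$ at each point of $\Spec B[1/h]$ at which $\Lambda'$ is invertible. In particular, it is a basis of both $\Lambda_1[1/h]$ and $\Lambda_2[1/h]$. By \eqref{eq-intersect}, it is a basis of $\Lambda'[1/h]$.

Thus $\Lambda'$ is invertible, and $\Lambda=\Lambda'$ by Lemma~\ref{lem-torsion}. If $X=\tX$, then $\Lambda=\mathcal F$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Case (1) was proved above, and case (2) follows from Lemma~\ref{lem-fg} and Proposition~\ref{prop-field}. In case (3), $B$ is Noetherian, so $\Lambda'$ is finitely generated by Lemma~\ref{lem-bialgebra}. Applying Proposition~\ref{prop-field} to the structure induced on each fiber shows that $\Lambda\otimes\kappa(\fp)$ is invertible over $B\otimes\kappa(\fp)$. By Nakayama's lemma, $\Lambda'$ is locally cyclic over $B$. It is also locally faithful, because $\Lambda_1$ is invertible and $B\subseteq B_1$. So $\Lambda'$ is invertible, and Lemma~\ref{lem-torsion} finishes the proof.
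\end{proof}

\section{Examples}\label{sec-examples}

We now use Theorem~\ref{thm-main} to count structures, starting with rings that have only one.

\begin{corollary}\label{cor-local}
Every structure on a Noetherian local ring $R$ is a twisted convolution product for a Hopf algebra structure. If $R$ is a domain, or has residue characteristic zero, then the standard structure is the only one.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm-main}(1). Let $\mathfrak n$ be the maximal ideal of $S$. The Hopf algebra $R/\mathfrak nR$ is local, and finitely generated by Molnar's theorem, so it is Artinian. Hence $\dim R\leq\dim S=\dim R/I$. For a domain this forces $I=0$. In residue characteristic zero, $R/\mathfrak nR$ is reduced by Cartier's theorem \cite[Section~11.4]{waterhouse}, so it equals $S/\mathfrak n$. Since $R=S\oplus I$, we get $I=\mathfrak nI$, and again $I=0$.
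\end{proof}

\begin{corollary}\label{cor-domain}
Let $R$ be a Noetherian domain.
\begin{enumerate}
\item If $R$ has a nonstandard structure, then its fraction field is the function field of a commutative affine algebraic group of positive dimension over a subfield.
\item If $\dim R=1$, then every structure is a twisted convolution product.
\item If $R$ is a Dedekind domain, then it has a nonstandard structure if and only if it is the coordinate ring of a form of $\mathbb G_a$ or $\mathbb G_m$ over a field.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $S\subseteq R$, the ideal $I$ is prime. For (1), base change to the fraction field of $S$. The augmentation ideal remains nonzero, and Lemma~\ref{lem-fg} applies. For (2), either $I=0$ or $S$ is a field.

For (3), such a coordinate ring has a convolution product, whose unit is simple. Conversely, a nonstandard structure has $S=k$ a field. The unit group $G$ is connected and one-dimensional, and it is smooth because $X$ is regular at the rational point $e$. So $G$ is a form of $\mathbb G_a$ or $\mathbb G_m$. Over an algebraic closure, $R$ becomes a sub-bialgebra of $\cO(G)$. In the additive case this is a Hopf algebra, so $X=G$. In the multiplicative case it is the monoid algebra of a submonoid $\Gamma\subseteq\Z$ that generates $\Z$. If $\Gamma=\Z$, then $X=G$. Otherwise $\Gamma\neq-\Gamma$, so the Galois group acts trivially on characters and $R=k[\Gamma]$. Normality then gives $R\cong k[t]$, the coordinate ring of $\mathbb G_a$.
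\end{proof}

For exact counts we must remove the twist.

\begin{lemma}\label{lem-untwist}
Suppose $\Lambda$ is free of rank one over $B$, and every unit of $R\otimes R\otimes R$ has the form $u_1\otimes u_2\otimes u_3$. Then $\wedge$ is equivalent to the untwisted product. For any $R$, two untwisted products are equivalent if and only if a ring automorphism of $R$ carries one triple $(S,\epsilon,\Delta)$ to the other.
\end{lemma}

\begin{proof}
The left and right unit isomorphisms send a basis element of $\Lambda$ to units $a,b\in R$ with $\epsilon(a)=\epsilon(b)$. After multiplying the basis element by $\epsilon(a)(b^{-1}\otimes a^{-1})$, we have $a=b=1$. This identifies $\wedge$ with $\otimes$, compatibly with the units. The associativity and symmetry isomorphisms differ from the usual ones by units of $R^{\otimes3}$ and $R^{\otimes2}$. By coherence, these units become $1$ when $\epsilon$ is applied to any one factor. A decomposable unit with this property equals $1$.

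An equivalence induces an automorphism of $R$, the endomorphism ring of the identity functor. It respects $S$ and $\epsilon$ by their construction. It respects $\Delta$ because $\Delta(r)$ is the unique element of $B$ that acts on all products $M\wedge M'$ as $r$ does. The converse is clear.
\end{proof}

\begin{theorem}\label{thm-counts}
Let $k$ be any field.
\begin{enumerate}
\item The ring $k[t]$ has exactly three structures: the standard one, and the convolution products for addition and multiplication.
\item The ring $k[t^{\pm1}]$ has exactly two structures.
\item The nonstandard structures on $\Z[t]$ are the convolution products for the laws $x+y+cxy$, one for each integer $c\geq0$.
\item Suppose $k$ is algebraically closed and $X=\Spec R$ is a normal affine variety over $k$. Then the $k$-linear structures with simple unit, up to $k$-linear equivalence, correspond bijectively to the isomorphism classes of commutative algebraic monoid laws on $X$.
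\end{enumerate}
\end{theorem}

\begin{proof}
Consider a nonstandard structure in cases (1)--(3). In the first two, $S$ is a subfield of $R$, so it lies in $k$. It maps onto $R/I$, so $S=k$. In the third, $S\cong R/I$ is a subring of $\Z[t]$ that is algebraic over $\Z$, so $S=\Z$. Thus Theorem~\ref{thm-main} applies. In each case $B$ is factorial and the units of $R^{\otimes3}$ are decomposable. By Lemma~\ref{lem-untwist}, we need only list the bialgebras.

For $S[t]$ we may put the unit at $t=0$. If the law $F(x,y)$ has degree $d$ in $x$, associativity gives $d^2=d$. Hence $F=x+y+cxy$. The remaining automorphisms multiply $c$ by a unit of $S$, which gives (1) and (3). For $k[t^{\pm1}]$ we may put the unit at $t=1$. Then $\Delta(t)$ is a unit, so it is a monomial, and the counit forces $\Delta(t)=t\otimes t$.

In (4) we have $S=k$, and $\Lambda$ is free by Proposition~\ref{prop-field}. By a theorem of Rosenlicht~\cite{rosenlicht}, every unit on a product of irreducible varieties over $k$ is a product of units on the factors. So Lemma~\ref{lem-untwist} applies.
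\end{proof}

In characteristic zero, the monoid laws in (4) have been listed for $\mathbb A^3$ in~\cite{abz} and for all normal affine surfaces in~\cite{dz}.

\section{Structures that are not convolution products}\label{sec-exotic}

Finally, we test the hypotheses of Theorem~\ref{thm-main}. All the examples use one construction, a form of the passage from $2$-Segal objects to monoidal structures in~\cite{dk,cms}.

Suppose we have schemes $Y_n$ for $n\geq0$, each a disjoint union of affine schemes, with an output map $p_0\colon Y_n\to X$ and input maps $p_1,\dots,p_n\colon Y_n\to X$. Suppose $Y_1=X$, and the symmetric group acts on $Y_n$, fixing $p_0$ and permuting the inputs. Suppose also that we have isomorphisms
\begin{equation}\label{eq-operad}
Y_n\times_{p_i,X,p_0}Y_m\cong Y_{n+m-1},
\end{equation}
compatible with the remaining inputs and output, that satisfy the axioms for composition in a symmetric operad. Let $\cO(Y_n)$ be the direct sum of the coordinate rings of the affine pieces. Put $\Lambda=\cO(Y_2)$ and $K=\cO(Y_0)$. Then \eqref{eq-operad} identifies each bracketed $n$-fold product with the functor defined by $\cO(Y_n)$, so the coherence diagrams commute. The product is closed by \cite[Lemma~2.2]{hovey}, and we obtain a structure on $R$.

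\begin{example}
\emph{Connected reduced fibers are not enough.} Let $R=k[x,y]$ and $Y_n=\Spec k[x_1,\dots,x_n,y]$, with
\[
p_0=(x_1\cdots x_n,\;y),\qquad p_i=\Bigl(x_i,\;y\prod_{j\neq i}x_j\Bigr).
\]
Forming the fiber product in \eqref{eq-operad} eliminates the variable $x_i$ of $Y_n$ and the variable $y$ of $Y_m$, and leaves $Y_{n+m-1}$. The unit is $R/(x-1)$, and $S=k[xy]$. So $R$ is flat over $S$ with connected reduced fibers. However, the product of the residue field at the origin with itself is $k[y]$, so $\Lambda$ is not finitely generated over $B$. Base change gives the same failure for $k[x,y]/(xy)$, with $S=k$.
\end{example}

\begin{example}
\emph{Flatness is needed.} Let $S=k[s]/(s^2)$ and $R=S[x]/(sx(x-1))$. The only fiber is $k[x]$. Define $Y_n\subseteq X^n$ by the equations $s(x_i-1)(x_j-1)=0$ for $i<j$, and let $p_0=x_1\cdots x_n$. The ideal $sR^{\otimes n}$ is the module of $k$-valued functions on $\{0,1\}^n$. The ideal of $Y_n$ consists of the functions supported on tuples with at least two zeros. With this description, both sides of \eqref{eq-operad} are the same subscheme of $X^{n+m-1}$. Here $\Lambda$ is a proper quotient of $B$, so it is not invertible.
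\end{example}

\begin{example}
\emph{The Noetherian hypothesis is needed.} Let $R=k\oplus I$ with $I=I^2\neq0$. For instance, $R$ could be the local domain obtained by localizing $k[t^q:q\in\mathbb Q_{\geq0}]$ at the origin. Let $Y_n\subseteq X^n$ be the union of the coordinate axes, so that $\cO(Y_n)=k\oplus I^{\oplus n}$, and let $p_0$ be the fold map. Since $I=I^2$, the ideal generated by $p_0^*I$ is all of $I^{\oplus n}$. This gives \eqref{eq-operad}. The resulting $\Lambda$ is killed by $I\otimes I\neq0$.
\end{example}

Disconnected fibers allow much larger examples. Fix an ordered field $F$. For a nonempty finite set $A$, let $P(A)$ be the set of tuples $(a_j)_{j\in A}$ of positive elements of $F$ with sum $1$. For $i\in A$, replacing $a_i$ by the tuple $(a_ia'_l)_{l\in A'}$ defines a map
\begin{equation}\label{eq-simplex}
P(A)\times P(A')\longrightarrow P\bigl((A\setminus\{i\})\sqcup A'\bigr).
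\end{equation}
These maps satisfy the operad axioms. They are bijective, since $a_i$ is recovered as the sum of the coordinates in $A'$.

In both constructions below, $\Lambda$ has cardinality $|F|$ as soon as $|F|>|R|$. An autoequivalence preserves progenerators and the cardinalities of infinite modules, so $|F|$ is then an invariant of the structure. There are ordered fields of every infinite cardinality, so each construction gives a proper class.

\begin{theorem}\label{thm-plane}
For every field $k$, the ring $k[x,y]$ has a proper class of inequivalent structures.
\end{theorem}

\begin{proof}
Put $u=1+xy$, $t=xu$ and $S=k[t]$. Then $X=\mathbb A^2$ is flat over $S$. The fiber $t=0$ is the disjoint union of $E=\{x=0\}$ and $C=\{u=0\}$. Setting $v=y/u$, we have $u=1+tv$ and
\[
G=X\setminus C=\Spec S[v,(1+tv)^{-1}].
\]
This is a commutative group scheme over $S$ under $v+v'+tvv'$. Its action on itself extends to $X$ by
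\[
v\cdot(x',y')=\bigl(x'/u,\;u(uy'+vu')\bigr),\qquad u'=1+x'y'.
\]
Indeed, this formula preserves $t$ and multiplies $u'$ by $u$. The special fiber $E$ of $G$ acts trivially on $C$.

Let $Y_n^0$ be the open subscheme of the $n$-th fiber power of $X$ over $S$ on which at most one coordinate lies in $C$. Its complement is a union of connected components of the Cartier divisor $t=0$, so $Y_n^0$ is affine. The action defines a product $p_0\colon Y_n^0\to X$. This product lies in $C$ exactly when one of the coordinates does. Hence the $Y_n^0$ satisfy \eqref{eq-operad}.

Now put
\[
Y_n=Y_n^0\ \sqcup\coprod_{|A|\geq2}P(A)\times E^{A^c}\times C,
\]
where $A$ runs over subsets of $\{1,\dots,n\}$, and the new pieces lie over $t=0$. On these pieces, $p_0$ and the $p_i$ with $i\in A$ are the projection to $C$. The other $p_i$ are the projections to $E$. The fiber of $Y_n$ over $t=0$ is then
\[
E^n\ \sqcup\coprod_{A\neq\emptyset}P(A)\times E^{A^c}\times C .
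\]
We index the piece $E^n$ by $A=\emptyset$.

Any part of the fiber product in \eqref{eq-operad} that involves a new piece is killed by $t$, so it can be computed on this fiber. Pieces of $Y_n$ and $Y_m$ indexed by $A$ and $A'$ have a nonempty fiber product in two cases. If $i\notin A$ and $A'=\emptyset$, we obtain the piece of $Y_{n+m-1}$ indexed by $A$. If $i\in A$ and $A'\neq\emptyset$, we obtain the piece indexed by $(A\setminus\{i\})\sqcup A'$, using \eqref{eq-simplex}. Every piece arises exactly once. These identifications agree with those for $Y_n^0$ where both are defined, and they inherit the operad axioms from the group law and \eqref{eq-simplex}.
\end{proof}

The same idea gives a dichotomy that covers all commutative Artinian rings. It explains why, in~\cite{hovey}, the answer for $k[\Z/2]$ depends so strongly on the characteristic.

\begin{theorem}\label{thm-dichotomy}
Let $R=R_1\times\dots\times R_m$ be a product of Noetherian local rings. If there is a ring homomorphism $R_i\to R_j$ for some $i\neq j$, then $R$ has a proper class of inequivalent structures. Otherwise every structure is a twisted convolution product for a Hopf algebra structure, and there is only a set of them.
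\end{theorem}

\begin{proof}
Given $R_i\to R_j$, write $X_i$ and $X_j$ for the spectra, and put
\[
Y_n=X_i\ \sqcup\coprod_{A\neq\emptyset}P(A)\times X_j .
\]
On $X_i$ all the structure maps are the identity. On the piece indexed by $A$, the output and the inputs in $A$ are the identity of $X_j$, and the other inputs are the map $X_j\to X_i$. As in the last proof, \eqref{eq-simplex} gives \eqref{eq-operad}. This defines a structure on $R_i\times R_j$, and we use the standard structure on the other factors.

Suppose there is no such homomorphism. The ring $S=R/I$ is the product of the quotients $S_i=R_i/IR_i$. For each $j$, the map $S\to R_j$ factors through some nonzero $S_i$, because $R_j$ is local. The composite $R_i\to S_i\to R_j$ forces $i=j$. So every $S_j$ is nonzero, and $I$ lies in the Jacobson radical. Theorem~\ref{thm-main}(1) now applies.
\end{proof}

\end{document}
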